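\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{propp}{Proposition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{que}[lem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\HH}{\mathbf H}
\newcommand{\QI}{\operatorname{QI}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Recognizing a quasi-isometry type at a single scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gromov, hyperbolicity of a large-scale simply connected space can be checked on balls of one large radius. We ask when the whole quasi-isometry type of a finitely presented group can be recognized in this way. We prove that this is possible for mapping class groups, and that for a non-uniform lattice in a simple Lie group not locally isomorphic to $\SL_2(\R)$, it is possible if and only if the lattice is not arithmetic. In particular it fails for $\SL_n(\Z)$, $n\geq3$, and it holds for the group of every hyperbolic knot except the figure-eight.

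Both results follow from a necessary and sufficient condition, valid for non-amenable tame groups that are commensurated in their quasi-isometry group.
\end{abstract}
\maketitle

\section{Introduction}

Gromov's local-to-global theorem \cite{Gr} implies that a simply connected geodesic space whose large balls resemble those of the hyperbolic space $\HH^n$ is Gromov hyperbolic. The following standard example shows that its quasi-isometry type is not determined.

\begin{propp}
Let $n\geq3$ and $R>0$. There is a simply connected homogeneous Riemannian manifold, not quasi-isometric to $\HH^n$, in which every ball of radius $R$ has a $2$-bilipschitz embedding into $\HH^n$ whose image contains the ball of radius $R/2$ around the image of the centre.
\end{propp}
\begin{proof}
Give $\R\times\R^{n-1}$ the homogeneous, negatively curved metric
\[dt^2+e^{2t}(dx_1^2+\dots+dx_{n-2}^2)+e^{2(1+\eps)t}dx_{n-1}^2.\]
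For $\eps=0$ this is $\HH^n$. If $e^{2\eps R}\leq2$, the identity map changes lengths by a factor at most $2$ in the region $|t|\leq2R$, which gives the embedding. The boundary has conformal dimension $n-1+\eps$, and this is a quasi-isometry invariant \cite{Pan}.
\end{proof}

One might expect such slow deformations to disappear for groups with very few quasi-isometries. For the lattices of Schwartz and Eskin, all of whose quasi-isometries are algebraic, we show that this expectation is correct exactly in the non-arithmetic case.

Graphs are connected and simple, but not necessarily locally finite. We identify a graph with its vertex set, endowed with the path metric, and all balls are closed. For $L\geq1$, an \emph{$L$-embedding} is a map $f$ satisfying
\[L^{-1}d(a,b)-L\leq d(f(a),f(b))\leq Ld(a,b)+L.\]
It is an \emph{$L$-quasi-isometry} if moreover its image is $L$-dense. Let $P_k(Y)$ be the complex obtained from a graph $Y$ by attaching a disc along each closed path of length at most $k$. We call $Y$ \emph{$k$-simply connected} if $P_k(Y)$ is simply connected. A Cayley graph has this property for some $k$ exactly when the group is finitely presented.

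\begin{defn}
Let $X$ and $Y$ be graphs.
\begin{itemize}
\item An \emph{$(L,R)$-chart} at $y\in Y$ is a map $\phi\colon B_Y(y,R)\to X$ which is an $L$-embedding for the metric of $Y$, and whose image comes within distance $L$ of every point of $B_X(\phi(y),R/L)$.
\item $Y$ is \emph{$(L,R)$-locally $X$} if there is an $(L,R)$-chart at each of its vertices.
\item $X$ is \emph{coarsely local-to-global rigid} (\emph{coarsely LG-rigid}) if for all $L$ and $k$ there is $R$ such that every $k$-simply connected graph which is $(L,R)$-locally $X$ is quasi-isometric to $X$.
\end{itemize}
\end{defn}

The last property only depends on the quasi-isometry type of $X$ (Lemma \ref{lem:charts}), so it makes sense for finitely generated groups.

\begin{que}\label{que}
Which finitely presented groups are coarsely LG-rigid?
\end{que}

With isometries in place of quasi-isometries, the corresponding problem was raised by Benjamini and Georgakopoulos \cite{Be,Ge}. We have not found the coarse version stated in the literature. We settle it for two classical families.

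\begin{ithm}\label{thm:lattices}
Let $G$ be a connected non-compact simple Lie group with finite centre, not locally isomorphic to $\SL_2(\R)$. A non-uniform lattice in $G$ is coarsely LG-rigid if and only if it is not arithmetic.
\end{ithm}

\begin{ithm}\label{thm:mcg}
The mapping class group of an orientable surface of genus $g$ with $p$ punctures, where $3g-3+p\geq2$, is coarsely LG-rigid.
\end{ithm}

Thus $\SL_n(\Z)$ is not coarsely LG-rigid for $n\geq3$. The isometric problem behaves differently: de la Salle and Tessera \cite{dlST} proved that the Cayley graphs of all torsion-free lattices as in Theorem \ref{thm:lattices}, arithmetic or not, are local-to-global rigid in the isometric sense.

Theorem \ref{thm:lattices}, the proposition above and Reid's theorem on arithmetic knots \cite{Re} have the following consequence.

\begin{icor}\label{cor:manifolds}
The fundamental group of a complete finite-volume hyperbolic manifold of dimension at least $3$ is coarsely LG-rigid if and only if the manifold is non-compact and non-arithmetic. In particular, the figure-eight knot is the only hyperbolic knot whose group is not coarsely LG-rigid.
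\end{icor}

\subsection{Rigidity results}

Let $\Gamma$ be a finitely generated group with Cayley graph $X$. We write $\QI(\Gamma)$ for the group of quasi-isometries of $X$ modulo finite distance, $[f]$ for the class of $f$, and $\bar\Gamma$ for the subgroup formed by the classes of left translations. We use two hypotheses.
\begin{itemize}
\item[(T)] For every $L$ there is $D(L)$ such that any two $L$-quasi-isometries of $X$ at finite distance from each other are at distance at most $D(L)$. One says that $\Gamma$ is \emph{tame}; see \cite{Ma}.
\item[(C)] $\bar\Gamma$ is commensurated in $\QI(\Gamma)$. Equivalently, each double coset $\bar\Gamma q\bar\Gamma$ is a finite union of left cosets and of right cosets.
\end{itemize}

\begin{ithm}\label{thm:rigid}
Let $\Gamma$ be finitely presented and satisfy {\rm(T)} and {\rm(C)}. Assume that $\bar\Gamma$ has finite index in every finitely generated subgroup of $\QI(\Gamma)$ containing it. Then for every $L$ there is $L'$ with the following property. For every $m$ there is $R$ such that each graph which is $(L,R)$-locally $X$ has a covering that is injective on balls of radius $m$ and whose total space admits an $L'$-quasi-isometry to $X$. In particular $\Gamma$ is coarsely LG-rigid.
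\end{ithm}

The proof continues germs of charts along paths and develops the resulting structure. This is the classical method for $(G,X)$-structures, used in \cite{dlST} for partial isometries of graphs with discrete automorphism group. In the coarse setting one must first show that the change from one chart to another, which is only defined on a ball and up to a bounded error, determines an exact element of $\QI(\Gamma)$.

\subsection{Flexibility in presence of a large commensurator}

For non-amenable groups the assumption of Theorem \ref{thm:rigid} is also necessary.

\begin{ithm}\label{thm:flexible}
Let $\Gamma$ be finitely presented, non-amenable, and satisfy {\rm(T)} and {\rm(C)}. Assume that $\bar\Gamma$ has infinite index in some finitely generated subgroup of $\QI(\Gamma)$. Then there are $L$, $k$ and $\Delta$ such that, for every $R$, some $k$-simply connected graph of degree at most $\Delta$ is $(L,R)$-locally $X$ but is not quasi-isometric to $X$.
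\end{ithm}

The examples are assembled from concentric shells of $X$, each glued to the next by one of finitely many quasi-isometries. A ball of radius $R$ only meets a bounded number of shells, so the charts have uniform constants. The composition of the gluing maps along a ray, however, becomes arbitrarily distorted.

\subsection{What is left open}

We do not answer Question \ref{que} for groups failing (T) or (C). The only uniform lattices treated here are the real hyperbolic ones of dimension at least $3$. Our radii come from compactness arguments, which suggests the following.

\begin{que}
For a given mapping class group, how fast must $R$ grow with $L$?
\end{que}

\subsection*{Organization of the paper}
Section \ref{sec:charts} collects general facts about charts, and Section \ref{sec:discrete} derives finiteness properties from (T) and (C). Theorems \ref{thm:rigid} and \ref{thm:flexible} are proved in Sections \ref{sec:rigid} and \ref{sec:flexible}. Section \ref{sec:examples} checks their hypotheses for lattices and mapping class groups.

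\section{Preliminaries about charts}\label{sec:charts}

An $(L,R)$-chart is also an $(L',R)$-chart for every $L'\geq L$. The composition of two $L$-quasi-isometries is a $3L^2$-quasi-isometry. If $X$ is locally finite, a sequence of $L$-quasi-isometries of $X$ which is bounded at one vertex has a subsequence converging pointwise to an $L$-quasi-isometry.

\subsection{Restricting and comparing charts}

\begin{lem}\label{lem:charts}
Let $\phi\colon B(y,R)\to X$ be an $(L,R)$-chart.
\begin{enumerate}
\item If $4L^2\leq r\leq R/(3L^2)$ and $d(y,z)\leq r$, then $\phi|_{B(z,r)}$ is a $(2L,r)$-chart at $z$. If $\phi$ is a global $L$-quasi-isometry, this holds for all $z$ and all $r\geq4L^2$.
\item Let $f\colon X\to X'$ be an $L$-quasi-isometry and $7L^3\leq r\leq R$. Every map $\psi\colon B(y,r)\to X'$ within distance $L$ of $f\phi$ is a $(4L^2,r)$-chart.
\end{enumerate}
\end{lem}
\begin{proof}
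The embedding inequalities are immediate, so we check density.

(1) If $d(x,\phi z)\leq r/(2L)$, then $d(x,\phi y)\leq3Lr\leq R/L$. Hence $d(\phi w,x)\leq L$ for some $w$, and $d(w,z)\leq r/2+2L^2\leq r$.

(2) Let $d(x',\psi y)\leq r/(4L^2)$, and choose $x$ with $d(fx,x')\leq L$. Then $d(x,\phi y)\leq r/(4L)+3L^2\leq R/L$, so $d(\phi w,x)\leq L$ for some $w$. We get $d(w,y)\leq r/4+5L^3\leq r$ and $d(\psi w,x')\leq4L^2$.
\end{proof}

From now on $X$ is a Cayley graph of a finitely generated group $\Gamma$. Given an $(L,R)$-chart $\phi$ at $y$, we choose for each $x\in B_X(\phi y,R/L)$ a vertex $\bar\phi(x)\in B(y,R)$ with $d(\phi\bar\phi x,x)\leq L$. Wherever the terms are defined,
\begin{equation}\label{eq:inverse}
d(\bar\phi x,\bar\phi x')\leq L\,d(x,x')+3L^2,\qquad d(\bar\phi\phi z,z)\leq2L^2.
\end{equation}

\begin{lem}\label{lem:transition}
For all $L$ and $r$ there is $R_0$ such that the following holds. If $\phi$ and $\psi$ are $(L,R)$-charts to $X$ at the same vertex $y$ of a graph, with $R\geq R_0$, then there is a $4L^3$-quasi-isometry $f$ of $X$ such that $d(\psi z,f\phi z)\leq4L^3$ for all $z\in B(y,r)$.
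\end{lem}
\begin{proof}
After translating, we may assume $\phi y=\psi y=1$. The map $u=\psi\bar\phi$ is a $4L^3$-embedding of $B_X(1,R/L)$. By \eqref{eq:inverse}, $d(u\phi z,\psi z)\leq3L^3$ whenever $\phi z$ lies in this ball.

Fix $x\in X$. If $R$ is large compared with $d(1,x)$, there is $z$ with $d(\psi z,x)\leq L$. Then $d(u\phi z,x)\leq4L^3$, and $d(1,\phi z)$ is bounded in terms of $L$ and $d(1,x)$.

Suppose the lemma fails for a sequence of pairs of charts with $R\to\infty$. Along a subsequence, the maps $u$ converge pointwise to a $4L^3$-embedding $f\colon X\to X$. By the previous paragraph its image is $4L^3$-dense. Eventually $u=f$ on $B(1,Lr+L)$, which contains $\phi(B(y,r))$. This is a contradiction.
\end{proof}

\subsection{Charts and simple connectedness}

In this subsection $X$ is $k_0$-simply connected. The first lemma is a coarse form of the fact that a connected covering of a simply connected space is trivial. A related local description of quasi-isometries between finitely presented groups appears in \cite{Co}.

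\begin{lem}\label{lem:covering}
For every $K$ there are $K'$ and $\rho_0$ such that the following holds. If $\rho\geq\rho_0$ and a map $F\colon Y\to X$ restricts to a $(K,\rho)$-chart at every vertex, then $F$ is a $K'$-quasi-isometry.
\end{lem}
\begin{proof}
Increase $k_0$ so that $k_0\geq2K$, and put $c=K(k_0+3K)$ and $\rho_0=3c$. For $x\in X$ let $N(x)=\{y: d(Fy,x)\leq K\}$. Suppose that $d(x,x')\leq k_0$. The definition of a chart gives two facts.
\begin{itemize}
\item If $y\in N(x)$ and $y'\in N(x')$, then $d(y,y')\leq c$ or $d(y,y')>\rho\geq3c$.
\item Every $y\in N(x)$ is within distance $\rho$, hence within distance $c$, of a point of $N(x')$.
\end{itemize}
So being at distance at most $c$ is an equivalence relation on $N(x)$; call its classes the \emph{sheets} over $x$. The same relation defines a bijection $t_{x'x}$ from the sheets over $x$ to the sheets over $x'$. Moreover $t_{x''x'}t_{x'x}=t_{x''x}$ when the three points are pairwise at distance at most $k_0$.

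Transport of sheets along edges is therefore trivial around closed paths of length at most $k_0$, and hence around all closed paths. Fix $y_0\in Y$ and transport the sheet over $Fy_0$ containing $y_0$. This gives a sheet $S(x)$ over every $x$. Choose $s(x)\in S(x)$. The map $s$ is $c$-Lipschitz, and the image of $F$ is $K$-dense.

If $y\in S(Fy)$ and $y'$ is adjacent to $y$, then $d(Fy,Fy')\leq2K\leq k_0$, so $y'\in S(Fy')$. As $Y$ is connected, $d(y,sFy)\leq c$ for every $y$. Thus $d(y,y')\leq c\,d(Fy,Fy')+2c$ for all $y,y'$. Since $F$ is $2K$-Lipschitz, $K'=2c$ works.
\end{proof}

The \emph{$k$-universal cover} $p\colon\widetilde Y\to Y$ is the $1$-skeleton of the universal cover of $P_k(Y)$. It is $k$-simply connected. The next lemma is the usual proof that large-scale simple connectedness is a quasi-isometry invariant \cite{CH}, carried out inside a chart; compare \cite[\S3]{dlST}.

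\begin{lem}\label{lem:filling}
Let $k\geq13L^3k_0$. For every $s$ there is $R_0$ such that the following holds. If $Y$ has an $(L,R)$-chart at $y$ with $R\geq R_0$, then the $k$-universal covering maps $B(\tilde y,s)$ isometrically onto $B(y,s)$, for every lift $\tilde y$ of $y$.
\end{lem}
\begin{proof}
It suffices to show that each closed path $\alpha=(y_0,\dots,y_\ell)$ at $y$ with $\ell\leq4s$ is null-homotopic in $P_k(Y)$. Indeed, for $a,b\in B(\tilde y,s)$, a geodesic from $p(a)$ to $p(b)$ then lifts to a path from $a$ to $b$.

Let $\phi$ be the chart. Joining the points $\phi y_i$ by geodesics gives a closed path $\beta$ in $X$ of length at most $8Ls$. Up to translation there are finitely many such paths. So if $R$ is large, $\beta$ can be contracted using cells of $P_{k_0}(X)$ contained in $B(\phi y,R/L)$.

Extend $\bar\phi$ to edges using geodesics, which have length at most $4L^2$ by \eqref{eq:inverse}. Then $\bar\phi\beta$ is null-homotopic in $P_k(Y)$. Joining each $y_i$ to $\bar\phi\phi y_i$ divides the annulus between $\alpha$ and $\bar\phi\beta$ into closed paths of length at most $1+4L^2+8L^3\leq k$.
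\end{proof}

\section{Groups commensurated in their quasi-isometry group}\label{sec:discrete}

Throughout this section $\Gamma$ satisfies (T) and (C). Let $Q_L\subset\QI(\Gamma)$ be the set of classes of $L$-quasi-isometries. It contains $\bar\Gamma$ and is invariant under multiplication by $\bar\Gamma$ on both sides.

\begin{lem}\label{lem:largeballs}
Let $u$ be a quasi-isometry of $X$. Suppose that there are a constant $C$ and balls of arbitrarily large radius on which $d(ux,x)\leq C$. Then $[u]=1$.
\end{lem}
\begin{proof}
Say that $u$ is an $L$-quasi-isometry and that the balls are $B(w_j,j)$. The $L$-quasi-isometry $u_j(x)=w_j^{-1}u(w_jx)$ moves the points of $B(1,j)$ by at most $C$, and its class lies in $\bar\Gamma[u]\bar\Gamma$. By (C) we may pass to a subsequence along which $[u_j]=[\gamma_jv]$, for one $L$-quasi-isometry $v$ and elements $\gamma_j\in\Gamma$.

By (T), $u_j$ is within $D(L)$ of $\gamma_jv$. Evaluating at $1$ shows that $\gamma_j$ takes finitely many values, so we may assume that $\gamma_j=\gamma$ is constant. Then $\gamma v$ moves every point by at most $C+D(L)$. Hence $[u_j]=1$, and so does its conjugate $[u]$.
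\end{proof}

The next argument is modelled on the proof that a subshift all of whose points are periodic is finite; see \cite{MS}.

\begin{lem}\label{lem:finite}
Each $Q_L$ is a finite union of cosets $\bar\Gamma q$. By {\rm(C)}, it is therefore also a finite union of cosets $q\bar\Gamma$.
\end{lem}
\begin{proof}
Otherwise there are pairwise inequivalent $L$-quasi-isometries $f_n$ with $f_n(1)=1$. We may assume that they converge pointwise to an $L$-quasi-isometry $f$, and that none of them is equivalent to $f$. Put $D=D(L)$, and let $x_n$ be a point closest to $1$ with $d(f_nx_n,fx_n)>D$. Then $d(1,x_n)\to\infty$, and $d(f_nx_n,fx_n)\leq D+4L$ by minimality. Set
\[a_n(x)=f(x_n)^{-1}f_n(x_nx),\qquad b_n(x)=f(x_n)^{-1}f(x_nx).\]
Along a subsequence these converge to $L$-quasi-isometries $a$ and $b$ with $d(a(1),b(1))>D$. By (T), $[a]\neq[b]$.

Fix $j$. For large $n$, let $z_{n,j}$ be the point at distance $j$ from $1$ on a geodesic from $1$ to $x_n^{-1}$. If $x\in B(z_{n,j},j-1)$, then $d(1,x_nx)<d(1,x_n)$, so $d(a_nx,b_nx)\leq D$. Some value $z_j$ of $z_{n,j}$ occurs for infinitely many $n$. Hence $a$ and $b$ are within $D$ of each other on $B(z_j,j-1)$.

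Lemma \ref{lem:largeballs}, applied to the composition of $a$ with a quasi-inverse of $b$, now gives $[a]=[b]$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:unique}
For every $L$ there is $r_0(L)$ such that the following holds. Let $\phi$ be an $(L,R)$-chart at $y$ with $R\geq r_0(L)$, and let $f,f'$ be $L$-quasi-isometries of $X$. If $d(f\phi z,f'\phi z)\leq L$ for all $z\in B(y,r_0(L))$, then $[f]=[f']$.
\end{lem}
\begin{proof}
We first show that there is $s$ such that two $L$-quasi-isometries which are within $5L^2$ of each other on a ball of radius $s$ are equivalent. Composing with translations on both sides, we may assume that the ball is centred at $1$ and that both maps send $1$ into $B(1,5L^2)$.

Such maps fall into finitely many classes. Indeed, by Lemma \ref{lem:finite} and (T), each is within $D(L)$ of some $\gamma v$ with $v$ in a fixed finite set, and evaluating at $1$ bounds $\gamma$. Choose an $L$-quasi-isometry in each of these classes. Take $s$ so large that any two of the chosen maps differ by more than $5L^2+2D(L)$ somewhere in $B(1,s)$. By (T), this $s$ works.

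Now put $r_0(L)=L(s+2L)$. Every $x\in B(\phi y,s)$ is within $L$ of $\phi z$ for some $z\in B(y,r_0(L))$. Therefore $d(fx,f'x)\leq L+2(L^2+L)\leq5L^2$.
\end{proof}

\section{Developing a graph: proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

Fix $L$, and put $K=2L$ and $K_1=4K^3$. Let $\Lambda$ be the subgroup of $\QI(\Gamma)$ generated by $Q_{K_1}$. By Lemma \ref{lem:finite} it is finitely generated, so by assumption it contains $\bar\Gamma$ with finite index. Hence $\Lambda\subset Q_{K_2}$ for some $K_2$. Choose a $K_2$-quasi-isometry $f_\lambda$ in each class $\lambda\in\Lambda$.

The constants $K_i$ depend only on $L$ and $X$. Let $r$ be a multiple of $4$, large in terms of these constants and of $m$. Let $s\geq2r$ be so large that Lemma \ref{lem:transition} applies to $(K,s)$-charts and to the radius $2r$. Put $R=3L^2s$, and let $Y$ be $(L,R)$-locally $X$, with a chart $\phi_y$ at each $y\in Y$.

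\subsection{The transition cocycle}

Suppose $d(y,z)\leq r$. By Lemma \ref{lem:charts}(1), both $\phi_y$ and $\phi_z$ restrict to $(K,s)$-charts at $y$. Lemma \ref{lem:transition} gives a $K_1$-quasi-isometry $f_{zy}$ such that
\begin{equation}\label{eq:transition}
d(\phi_zw,f_{zy}\phi_yw)\leq K_1\qquad\text{for all }w\in B(y,2r).
\end{equation}
Put $\tau_{zy}=[f_{zy}]\in\Lambda$.

Let $y,z,v$ be pairwise at distance at most $r$. Three applications of \eqref{eq:transition} show that $f_{vz}f_{zy}\phi_y$ and $f_{vy}\phi_y$ are within $K_1^2+3K_1$ of each other on $B(y,r)$. We may assume $r\geq r_0(4K_1^2)$, and then Lemma \ref{lem:unique} gives the exact identity
\begin{equation}\label{eq:cocycle}
\tau_{vz}\tau_{zy}=\tau_{vy}.
\end{equation}
In particular $\tau_{yy}=1$ and $\tau_{yz}=\tau_{zy}^{-1}$.

\subsection{The developing map}

Join $(y,\lambda)$ to $(z,\mu)$ in $Y\times\Lambda$ when $y$ is adjacent to $z$ and $\mu\tau_{zy}=\lambda$. Let $\widetilde Y$ be a connected component of the result. The first projection $p\colon\widetilde Y\to Y$ is a covering.

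By \eqref{eq:cocycle}, a path from $y$ to $z$ inside $B(y,r/2)$ lifts to a path from $(y,\lambda)$ to $(z,\lambda\tau_{zy}^{-1})$. Hence $p$ is injective on balls of radius $r/2\geq m$, and isometric on balls of radius $r/4$. Define
\[F\colon\widetilde Y\to X,\qquad F(y,\lambda)=f_\lambda\phi_y(y).\]

Let $(z,\mu)$ lie in the ball of radius $r/4$ around $(y,\lambda)$, so that $\mu\tau_{zy}=\lambda$. By \eqref{eq:transition}, $F(z,\mu)$ is within $K_2K_1+K_2$ of $f_\mu f_{zy}\phi_y(z)$. The maps $f_\mu f_{zy}$ and $f_\lambda$ have the same class, so by (T) their distance is bounded in terms of $K_1$ and $K_2$. Thus, on this ball, $F$ is within a distance depending only on $L$ and $X$ of $f_\lambda\phi_yp$.

By Lemma \ref{lem:charts}(2), there is a constant $K_3$ such that, for $r$ large, $F$ restricts to a $(K_3,r/4)$-chart at every vertex. By Lemma \ref{lem:covering}, for $r$ large, $F$ is an $L'$-quasi-isometry, where $L'$ depends only on $K_3$ and $X$. This proves the first assertion.

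Finally, suppose that $Y$ is $k$-simply connected, and take $m=k$. Closed paths of length at most $k$ then lift to closed paths. So $p$ extends to a covering of $P_k(Y)$, and is therefore an isomorphism. Hence $Y$ is quasi-isometric to $X$. \qed

\section{Graphs with drifting charts: proof of Theorem \ref{thm:flexible}}\label{sec:flexible}

Let $\Lambda$ be a finitely generated subgroup of $\QI(\Gamma)$ containing $\bar\Gamma$ with infinite index, and let $\Sigma$ be a finite symmetric generating set of $\Lambda$. Since $\Gamma$ is non-amenable, every quasi-isometry of $X$ is at finite distance from a bilipschitz bijection, by Whyte's theorem \cite{Wh}. So there is an integer $M\geq2$ such that each element of $\Sigma$ is represented by an $M$-bilipschitz bijection.

The Schreier graph of the action of $\Lambda$ on $\Lambda/\bar\Gamma$ is infinite, connected and locally finite, so it contains a ray starting at $\bar\Gamma$. We thus obtain $M$-bilipschitz bijections $g_1,g_2,\dots$ of $X$ such that, writing
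\[F_0=\mathrm{id},\qquad F_i=g_iF_{i-1},\qquad\lambda_i=[F_i],\]
the cosets $\lambda_i\bar\Gamma$ are pairwise distinct. By Lemma \ref{lem:finite},
\begin{equation}\label{eq:escape}
\text{for every $K$, only finitely many $\lambda_i$ belong to $Q_K$.}
\end{equation}
Let $d_i(u,v)=d(F_iu,F_iv)$. This is the path metric of a graph on $\Gamma$ isomorphic to $X$, and $M^{-1}d_i\leq d_{i+1}\leq Md_i$.

\subsection{The construction}

Fix an integer $\rho\geq M$ and put $\rho_i=\rho+i$. Let $V_0=\{1\}$, and let $V_{i+1}$ be the $M^2\rho_{i+2}$-neighbourhood of $V_i$ for the metric $d_i$. These finite sets increase strictly. For $v$ in their union $V$, let $h(v)=\min\{i:v\in V_i\}$. We claim that
\begin{equation}\label{eq:slow}
h(y)=i\ \text{ and }\ d_i(y,z)\leq\rho_i\quad\Longrightarrow\quad z\in V\ \text{ and }\ |h(z)-i|\leq1.
\end{equation}
Indeed $z\in V_{i+1}$ by definition. If $i\geq2$ and $z\in V_{i-2}$, then $d_{i-2}(y,z)\leq M^2\rho_i$ would give $y\in V_{i-1}$.

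Let $Y$ be the graph on $V$ in which distinct vertices $u,v$ are adjacent when
\[d_{h(u)}(u,v)\leq M\quad\text{or}\quad d_{h(v)}(u,v)\leq M.\]
By \eqref{eq:slow}, adjacent vertices satisfy $|h(u)-h(v)|\leq1$, and hence $d_{h(u)}(u,v)\leq M^2$. So $Y$ has degree at most $\Delta=|B_X(1,M^2)|$.

If $h(v)=i+1$, all vertices but the last of a shortest $d_i$-path from $v$ to $V_i$ have height $i+1$. This path is therefore a path of $Y$. By induction, $Y$ is connected.

\begin{lem}\label{lem:shell}
If $h(y)=i$ and $s\leq\rho_i/(3M^3)$, then $F_i$ restricts to an $(M^3,s)$-chart at $y$.
\end{lem}
\begin{proof}
Let $B$ be the $d_i$-ball of radius $\rho_i$ around $y$, and let $u\in B$. By \eqref{eq:slow}, $|h(u)-i|\leq1$, which has two consequences.
\begin{enumerate}
\item[(a)] If $v$ is adjacent to $u$ in $Y$, then $d_i(u,v)\leq M^3$.
\item[(b)] If $d_i(u,v)=1$, then $v$ is adjacent to $u$ in $Y$.
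\end{enumerate}
By (a), $B_Y(y,3s)\subset B$. Let $u,v\in B_Y(y,s)$. A $Y$-geodesic between them stays in $B$, so $d_i(u,v)\leq M^3d_Y(u,v)$. A $d_i$-geodesic between them stays within $d_i$-distance $2M^3s$ of $y$, so (b) gives $d_Y(u,v)\leq d_i(u,v)$. Finally, (b) shows that $F_i(B_Y(y,s))$ contains $B_X(F_iy,s)$.
\end{proof}

Let $X$ be $k_0$-simply connected. Put $L=M^3$ and $k=13L^3k_0$, and let $p\colon\widetilde Y\to Y$ be the $k$-universal cover. It is $k$-simply connected and has degree at most $\Delta$. Lemmas \ref{lem:shell} and \ref{lem:filling} give the following.
\begin{itemize}
\item[($*$)] For every $s$ there is $N(s)$, independent of $\rho$, such that $F_ip$ restricts to an $(L,s)$-chart at $\tilde y$ whenever $i=h(p\tilde y)$ and $\rho_i\geq N(s)$.
\end{itemize}
Given $R$, we choose $\rho\geq N(R)$. Then $\widetilde Y$ is $(L,R)$-locally $X$. The constants $L$, $k$ and $\Delta$ do not depend on $R$.

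\subsection{The graph $\widetilde Y$ is not quasi-isometric to $X$}

Suppose that $\Psi\colon\widetilde Y\to X$ is an $L'$-quasi-isometry. Choose an injective infinite path $(y_n)$ in $Y$ and a lift $(\tilde y_n)$ of it. Put $i_n=h(y_n)$ and $\phi_n=F_{i_n}p$. Since the sets $V_i$ are finite, $i_n\to\infty$. Moreover $\phi_{n+1}=e_n\phi_n$, where $e_n=F_{i_{n+1}}F_{i_n}^{-1}$ is $M$-bilipschitz because $|i_{n+1}-i_n|\leq1$.

Let $K=\max(2L',L)$, $K_1=4K^3$ and $r=r_0(3K_1^2)$. By ($*$) and Lemma \ref{lem:charts}(1), both $\phi_n$ and $\Psi$ restrict to $(K,s_n)$-charts at $\tilde y_n$, with $s_n\to\infty$. For all large $n$, Lemma \ref{lem:transition} therefore gives a $K_1$-quasi-isometry $u_n$ such that $\Psi$ is within $K_1$ of $u_n\phi_n$ on $B(\tilde y_n,r+1)$.

On $B(\tilde y_n,r)$, the maps $u_n\phi_n$ and $u_{n+1}e_n\phi_n$ are then within $2K_1$ of each other. Lemma \ref{lem:unique} gives $[u_n]=[u_{n+1}][e_n]$, that is,
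\[[u_n]\lambda_{i_n}=[u_{n+1}]\lambda_{i_{n+1}}.\]
So $[u_n]\lambda_{i_n}$ is eventually equal to a fixed $\mu\in\QI(\Gamma)$. The elements $\lambda_{i_n}=[u_n]^{-1}\mu$ then lie in a single set $Q_{K'}$. This contradicts \eqref{eq:escape}. \qed

\section{Lattices and mapping class groups}\label{sec:examples}

\subsection{Tameness}

The following lemma is known to specialists, and we include a proof for completeness. The use of asymptotic cones for this purpose goes back to \cite{KKL}.

\begin{lem}\label{lem:tame}
A non-uniform lattice $\Gamma$ in a connected non-compact simple Lie group $G$ with trivial centre satisfies {\rm(T)}.
\end{lem}
\begin{proof}
Composing with a quasi-inverse and conjugating by translations, we see that it suffices to bound $d(1,f(1))$ in terms of $L$, for $L$-quasi-isometries $f$ at finite distance from the identity.

\smallskip\noindent\emph{Rank one.}
The group $\Gamma$ is hyperbolic relative to its cusp subgroups, so its loxodromic elements are Morse \cite{DS,DMS}. That is, if $a$ is loxodromic, a quasi-geodesic with endpoints on $\langle a\rangle$ stays within a distance of $\langle a\rangle$ depending only on its constants and on $a$.

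The quasi-geodesic $c(n)=f(a^n)$ is at finite distance from $\langle a\rangle$. Join $a^{-n}$ and $a^n$ by geodesics to nearest points of $c$. For large $n$, these two geodesics and the arc of $c$ between them form a quasi-geodesic through $f(1)$, with constants depending only on $L$ and $a$. So $f(1)$ lies in a neighbourhood of $\langle a\rangle$ whose radius depends only on $L$ and $a$.

Apply this to two loxodromic elements $a,b$ with $\langle a\rangle\cap\langle b\rangle=1$. Bounded neighbourhoods of $\langle a\rangle$ and $\langle b\rangle$ have finite intersection, which gives the bound.

\smallskip\noindent\emph{Higher rank.}
Let $Z$ be the symmetric space of $G$ and let $o\in Z$. The orbit map $\Gamma\to Z$ is a quasi-isometric embedding \cite{LMR}, and there is a maximal flat $A_1\subset Z$ whose stabilizer in $\Gamma$ acts cocompactly on it \cite{PR}.

The stabilizers of the points of $\partial A_1$ form a finite set of proper parabolic subgroups. Hence the elements $g\in G$ with $\partial A_1\cap g\,\partial A_1\neq\emptyset$ lie in finitely many cosets of such subgroups. By the Borel density theorem, some $A_2=\gamma A_1$ with $\gamma\in\Gamma$ has boundary disjoint from $\partial A_1$. The convex function $d(\cdot,A_2)$ is then proper on $A_1$, so it grows linearly there.

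Suppose that there are $L$-quasi-isometries $f_n$ whose distances $\delta_n$ to the identity are finite and tend to infinity. After conjugating, $d(1,f_n(1))=\delta_n$. Let $Z_\omega$ be the asymptotic cone of $(Z,o)$ for the scales $\delta_n$, with base point $o_\omega$. It is a Euclidean building \cite{KL}.

Let $W\subset Z_\omega$ be the limit of $\Gamma o$. The maps $f_n$ induce a bilipschitz map $f_\omega\colon W\to W$ of bounded displacement, with $f_\omega(o_\omega)\neq o_\omega$. The flats $A_1,A_2$ give apartments $E_1,E_2\subset W$ with $E_1\cap E_2=\{o_\omega\}$.

There are $1$-Lipschitz retractions $\pi_i\colon Z_\omega\to E_i$ with $\pi_i^{-1}(o_\omega)=\{o_\omega\}$; see \cite{Par}. The map $\pi_if_\omega$ is a continuous self-map of the Euclidean space $E_i$ with bounded displacement, so it is onto. Hence $f_\omega(e_i)=o_\omega$ for some $e_i\in E_i$. Since $f_\omega$ is injective, $e_1=e_2=o_\omega$. This is a contradiction.
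\end{proof}

\subsection{Proof of Theorem \ref{thm:lattices}}

Dividing by the centre changes neither the quasi-isometry type of the lattice $\Gamma$ nor its arithmeticity. So we may assume that $G$ has trivial centre. The group $\Gamma$ is finitely presented and non-amenable, and it satisfies (T) by Lemma \ref{lem:tame}.

Let $\Comm(\Gamma)$ be the commensurator of $\Gamma$ in the isometry group of the symmetric space, which contains $G$ with finite index. We use three published results.
\begin{itemize}
\item The natural map $\Comm(\Gamma)\to\QI(\Gamma)$ is an isomorphism. This is due to Schwartz \cite{Sc} in rank one and to Eskin \cite{Es} in higher rank.
\item $\Gamma$ is arithmetic if and only if it has infinite index in $\Comm(\Gamma)$ (Margulis \cite{Mar}).
\item The covolumes of lattices in $G$ have a positive lower bound (Kazhdan and Margulis \cite{KM}).
\end{itemize}
The first result gives (C). If $\Gamma$ is not arithmetic, it has finite index in $\QI(\Gamma)$, and Theorem \ref{thm:rigid} applies.

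Suppose that $\Gamma$ is arithmetic. If it had finite index in every finitely generated subgroup of $\Comm(\Gamma)\cap G$ containing it, these subgroups would be lattices. Their indices over $\Gamma$ would be bounded by the third result, so $\Gamma$ would have finite index in $\Comm(\Gamma)$. This contradicts the second result. Hence Theorem \ref{thm:flexible} applies. \qed

\subsection{Proof of Theorem \ref{thm:mcg}}

We may work with the extended mapping class group $\Gamma$, which is finitely presented. The groups of the twice punctured torus and of the five times punctured sphere are quasi-isometric, so we may discard the former surface. Behrstock, Kleiner, Minsky and Mosher \cite[Theorem 1.1]{BKMM} proved that every $L$-quasi-isometry of $\Gamma$ is then within a distance depending only on $L$ of a left translation. In particular $\QI(\Gamma)=\bar\Gamma$.

A left translation at finite distance from the identity comes from an element with finite conjugacy class. Such an element commutes with a power of each Dehn twist, so it fixes every isotopy class of curves. The elements with this last property form a finite normal subgroup, so their translations move points by a uniformly bounded amount. This gives (T), and Theorem \ref{thm:rigid} applies. \qed

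\subsection{Proof of Corollary \ref{cor:manifolds}}

For non-compact manifolds, apply Theorem \ref{thm:lattices} to the orientation-preserving subgroup.

For a closed $n$-manifold, the Cayley graph $X$ is quasi-isometric to $\HH^n$. Take the manifold given by the proposition of the introduction, and join two of its points by an edge when they are at distance at most $1$. The resulting graph is $3$-simply connected and is not quasi-isometric to $X$. By Lemma \ref{lem:charts} it is $(L,R')$-locally $X$, where $L$ does not depend on $R$ and $R'\to\infty$ with $R$.

Finally, the figure-eight knot is the only knot in $S^3$ with arithmetic complement \cite{Re}. \qed

\end{document}
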